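\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.8in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Ks}{K^{\mathrm{s}}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.~}}

\title{Correlation functions of all orders for the stochastic heat equation:
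positive formulas and sharp two-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{5.2in}
\footnotesize \textbf{Abstract:}
Chen, Hu and Nualart computed the two-point correlation function of the linear
stochastic heat equation on $\R$ for measure-valued initial data. We treat all
orders. The $n$-point kernel is written as a finite sum of nonnegative Gaussian
integrals. From this we determine the $n$-point function, up to a factor
depending only on $n$, by a closed form valid for all times, positions, noise
strengths and nonnegative initial measures. For moments the constants are
absolute: the $L^n(\Omega)$ norm of the solution is found within a factor $4e$,
for every $n$. Optimal integer moment bounds for the nonlinear equation follow.
\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the stochastic heat equation
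\begin{equation}\label{E:SHE}
\Big(\frac{\partial}{\partial t}-\frac{\nu}{2}\frac{\partial^2}{\partial x^2}\Big)u(t,x)
=\rho(u(t,x))\,\dot W(t,x),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=\mu,
\end{equation}
driven by space-time white noise, with $\rho$ Lipschitz. We allow any $\mu$ in
the class $\calM_H(\R)$ of signed measures for which
$\int e^{-ax^2}|\mu|(\ud x)$ is finite for every $a>0$. For such data there is a
unique mild solution \cite{CD}. By a time change we may and do assume $\nu=1$.
In the linear case $\rho(u)=\lambda u$ we put $c=\lambda^2>0$; to recover
general $\nu$, replace $(t,c)$ by $(\nu t,\lambda^2/\nu)$. The heat kernel in
any dimension $d$ is denoted by $G_t(w)=(2\pi t)^{-d/2}e^{-|w|^2/(2t)}$.

In the linear case, the main theorem of Chen, Hu and Nualart \cite[Theorem 2.1]{CHN}
states that $\E[u(t,x_1)u(t,x_2)]$ is the integral against
$\mu(\ud y_1)\mu(\ud y_2)$ of
\begin{equation}\label{E:two}
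G_t(x-y)+\frac c2\,G_{t/2}(\bar x-\bar y)\,e^{c^2t/4-cd/2}\,
\Phi\Big(\frac{ct-d}{\sqrt{2t}}\Big),\qquad d=|x_1-x_2|+|y_1-y_2|.
\end{equation}
Here $\bar x=(x_1+x_2)/2$, and $\Phi$ is the standard normal distribution
function. Both terms are positive, so the size of the correlation function can
be read off in every regime. For higher orders, \cite{CHN} gives a Feynman--Kac
representation and an upper bound on the $L^n(\Omega)$ norm. That bound grows
like $e^{8n^2c^2t}$, whereas the true rate is $e^{(n^2-1)c^2t/24}$
\cite{BCan,XChen}.

Exact formulas of higher order come from the Bethe ansatz for the delta Bose
gas. Contour integrals for its propagator were found by Tracy and Widom
\cite{TW} and, in the attractive case needed here, by Prolhac and Spohn
\cite{PS}. For Dirac data see Borodin and Corwin \cite{BC} and Ghosal
\cite{Ghosal}, and see \cite{Third} for an evaluation of the third moment.
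These integrals oscillate, and the estimates drawn from them concern particular
regimes. Corwin and Ghosal \cite[Lemma 4.1]{CG} bound the one-point moments for
Dirac data. One-point Lyapunov exponents are computed in \cite{DT} and, for
general data, in \cite{GL}. Multi-point exponents are computed by Lin \cite{Lin}
for Dirac data and by Tsai \cite{Tsai} in a high-moment limit. Gaudreau Lamarre
and Lin \cite{GLL} obtain exact asymptotics for Dirac data when $t\to\infty$ and
$x_i=o(t)$. We know of no matching upper and lower bounds of order $n\ge3$ that
hold for all times, positions and nonnegative initial measures.

Our aim is to prove such bounds. We first extend \eqref{E:two} to every $n$ as
a finite sum of nonnegative terms, allowing a different initial measure in each
factor. The algebra behind this step is classical: it is Yang's scattering
matrix \cite{Yang}, inserted in an integral of the type used in \cite{TW,PS}.
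The point is that its entries are Laplace transforms of positive measures.

We then estimate the sum. For a common initial measure we obtain a closed form
that is correct up to a constant depending only on $n$. For moments we obtain a
single term that is correct up to a factor between $e^{1-n}$ and $4^{n-1}$.
Constants exponential in $n$ are also obtained in full generality, at the price
of a longer sum. None of these estimates involves a limit or a restriction on
$t$, $c$ or the positions.

\bigskip
The results are stated in Section \ref{S:Main}. The exact formula is proved in
Section \ref{S:Formula}, and the three estimates in Sections \ref{S:Closed},
\ref{S:Moments} and \ref{S:Saddle}.

We take $n\ge2$ and write $\|\cdot\|_n$ for the norm of $L^n(\Omega)$. Unless
stated otherwise, $C$ depends only on $n$. The increasing and decreasing
rearrangements of a vector $v$ are $v^\uparrow$ and $v^\downarrow$.

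\section{Main Results}\label{S:Main}

\subsection{Formulas for the $n$-point correlation function}

Let $B$ be a Brownian motion in $\R^n$ started at $y$, and let
$\ell_t=\sum_{a<b}\int_0^t\delta(B^a_s-B^b_s)\,\ud s$. The kernel $K$ is the
continuous function determined by
\[
\E_y\big[e^{c\ell_t}f(B_t)\big]=\int_{\R^n}K(t,\xi,y)f(\xi)\,\ud\xi .
\]
It is unchanged when $\xi$ and $y$ are permuted in the same way. So it suffices
to give $K(t,x_\pi,y)$ for $x,y\in\W:=\{x_1\le\dots\le x_n\}$ and $\pi\in S_n$,
where $x_\pi=(x_{\pi(1)},\dots,x_{\pi(n)})$.

Let $\calP=\{(a,b):1\le a<b\le n\}$, and put $\alpha_{ab}=\mathbf e_a-\mathbf e_b$.
For $E\subset\calP$ and $r\in\R_+^E$, write $\partial r=\sum_{p\in E}r_p\alpha_p$
and $|r|_1=\sum_{p\in E}r_p$. Define
\begin{equation}\label{E:I}
I_E(t,w)=c^{|E|}\int_{\R_+^E}e^{c|r|_1}\,G_t(w+\partial r)\,\ud r,\qquad w\in\R^n,
\end{equation}
with $I_\emptyset=G_t$. The vector
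$\omega=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$ satisfies
\begin{equation}\label{E:omega}
|\omega|^2=\frac{n^3-n}{12},\qquad |r|_1\le\omega\cdot\partial r\le|\omega|\,|\partial r|,
\end{equation}
so the integral converges.

For $\sigma\in S_n$ let $\Inv\sigma=\{(a,b)\in\calP:\sigma(a)>\sigma(b)\}$. Fix
a reduced word $\sigma=s_{i_m}\cdots s_{i_1}$ in the transpositions
$s_i=(i,i+1)$. Read from right to left, each letter creates one inversion of
$\sigma$, which we use as its label. For $D\subset\Inv\sigma$, let $\sigma_D$ be
the product that remains when the letters with labels in $D$ are deleted.

\begin{theorem}\label{T:Formula}
Let $\rho(u)=\lambda u$, and let $u_1,\dots,u_n$ solve \eqref{E:SHE} with the
same noise and with initial data $\mu_1,\dots,\mu_n\in\calM_H(\R)$. For all
$t>0$ and $\xi\in\R^n$,
\begin{equation}\label{E:corr}
\E\prod_{a=1}^nu_a(t,\xi_a)=\int_{\R^n}K(t,\xi,y)\prod_{a=1}^n\mu_a(\ud y_a).
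\end{equation}
For $x,y\in\W$ and $\pi\in S_n$,
\begin{equation}\label{E:K}
K(t,x_\pi,y)=\sum_{\sigma\in S_n}\ \sum_{D\subset E\subset\Inv\sigma}
1_{\{\sigma_D=\pi\}}\,I_E(t,x_\sigma-y).
\end{equation}
\end{theorem}

Two special cases will be used. Summing \eqref{E:K} over $\pi$ gives
\begin{equation}\label{E:Ks}
\Ks(t,x,y):=\sum_{\pi\in S_n}K(t,x_\pi,y)
=\sum_{\sigma\in S_n}\sum_{E\subset\Inv\sigma}2^{|E|}I_E(t,x_\sigma-y),
\end{equation}
and for a single solution \eqref{E:corr} becomes
\begin{equation}\label{E:corrs}
\E\prod_{a=1}^nu(t,x_a)=\frac1{n!}\int_{\R^n}\Ks(t,x^\uparrow,y^\uparrow)\,\mu^{\otimes n}(\ud y).
\end{equation}
Next, if $\pi$ reverses the order, only $\sigma=\pi$ and $D=\emptyset$
contribute to \eqref{E:K}. Hence, for $\xi_1\ge\dots\ge\xi_n$ and $y\in\W$,
\begin{equation}\label{E:Q}
K(t,\xi,y)=Q(t,\xi-y),\qquad\text{where}\quad Q(t,w):=\sum_{E\subset\calP}I_E(t,w).
\end{equation}
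For $y=0$ this is a real form of the contour integral of \cite{BC}.

\begin{example}[Two points]
For $n=2$, \eqref{E:K} reads
$K(t,x_\pi,y)=G_t(x_\pi-y)+I_\calP(t,w)$ with $w=(x_2-y_1,x_1-y_2)$. Since
$w_1-w_2=d$, the last term equals
$\frac c2G_{t/2}(\bar x-\bar y)\int_0^\infty e^{cs/2}G_{2t}(d+s)\,\ud s$.
This is \eqref{E:two}.
\end{example}

We can also extend the joint law in \cite[Theorem 2.8]{CHN} to $n$ Brownian
motions. For a common starting point, the law of $\ell_t$ was studied in
\cite{KLL}. For $E\neq\emptyset$, let $h_E(v,w)$ be the $v$-derivative of
$\int_{\{r\in\R_+^E:\,|r|_1\le v\}}G_t(w+\partial r)\,\ud r$.

\begin{corollary}
Let $B_0=y\in\W$. At $\xi=x_\pi$, with $x$ in the interior of $\W$, the measure
$\mathbb P(B_t\in\ud\xi,\ell_t\in\ud v)/\ud\xi$ on $\{v\ge0\}$ is
\[
1_{\{\pi=\mathrm{id}\}}\det[G_t(x_a-y_b)]\,\delta_0(\ud v)
+\sum_{\sigma}\sum_{\substack{D\subset E\subset\Inv\sigma\\E\ne\emptyset}}
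1_{\{\sigma_D=\pi\}}(-\partial_v)^{|E|}h_E(v,x_\sigma-y)\,\ud v .
\]
\end{corollary}

\begin{proof}
Put $k=|E|$. The function $h_E(v,w)$ is smooth in $v$, and is asymptotic to
$G_t(w)v^{k-1}/(k-1)!$ as $v\downarrow0$. Integrating by parts $k$ times,
\[
I_E(t,w)=(-1)^kG_t(w)+\int_0^\infty e^{cv}(-\partial_v)^kh_E(v,w)\,\ud v .
\]
Insert this in \eqref{E:K}. For fixed $D$, the sum of $(-1)^{|E|}$ vanishes
unless $D=\Inv\sigma$, and then $\sigma_D=\mathrm{id}$. This produces the
determinant. The claim follows from uniqueness of Laplace transforms in $c$.
\end{proof}

\subsection{Two-sided bounds}

Given $E\subset\calP$ and $w\in\R^n$, let $z$ be the point nearest to $w/t$ in
the polyhedron $\{z:z_a-z_b\ge c\text{ for all }(a,b)\in E\}$. Define
\begin{equation}\label{E:H}
H_E(t,w)=G_t(w)\,\exp\Big(\frac{|tz-w|^2}{2t}\Big)
\prod_{(a,b)\in E}\frac{1+\sqrt t\,(z_a-z_b)}{1+\sqrt t\,(z_a-z_b-c)} .
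\end{equation}

\begin{theorem}\label{T:Closed}
There is a constant $C_n$, depending only on $n$, such that for all $t>0$,
$c>0$ and $x,y\in\W$,
\[
C_n^{-1}\sum_{\sigma\in S_n}H_{\Inv\sigma}(t,x_\sigma-y)\le\Ks(t,x,y)\le
C_n\sum_{\sigma\in S_n}H_{\Inv\sigma}(t,x_\sigma-y).
\]
\end{theorem}

By \eqref{E:corrs}, this determines the $n$-point function within the factor
$C_n$ for every nonnegative $\mu\in\calM_H(\R)$. When the $x_a$ coincide, or
$\mu$ is a Dirac mass, one term suffices and the constants are explicit.

\begin{theorem}\label{T:Moments}
For all $n\ge2$, $t>0$, $c>0$ and $w_1\ge\dots\ge w_n$,
\begin{equation}\label{E:QH}
e^{1-n}H_\calP(t,w)\le Q(t,w)\le4^{n-1}H_\calP(t,w).
\end{equation}
Consequently, if $\rho(u)=\lambda u$ and $\mu\in\calM_H(\R)$ is nonnegative,
then for all $x\in\R$,
\[
e^{-1}N\le\|u(t,x)\|_n\le4N,\qquad
N^n:=\int_{\R^n}H_\calP\big(t,(x-y_1,\dots,x-y_n)^\downarrow\big)\,\mu^{\otimes n}(\ud y).
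\]
\end{theorem}

\begin{example}[Delta initial data]\label{Ex:delta}
If $\mu=\delta_0$, then $\E\prod_au(t,x_a)=Q(t,x^\downarrow)$. When all $x_a$
equal $x$, we have $z_a=x/t+c\omega_a$ and the product in \eqref{E:H}
telescopes. So $\E[u(t,x)^n]$ lies between $e^{1-n}$ and $4^{n-1}$ times
\begin{equation}\label{E:delta}
G_t(x)^n\,e^{c^2t(n^3-n)/24}\prod_{k=1}^{n-1}\big(1+kc\sqrt t\big).
\end{equation}
(In this special case \cite{CG} has better constants for large $t$.) When
$x^\downarrow=tv$ with $v$ fixed, $z$ does not depend on $t$. As $t\to\infty$,
the correlation function is then of exact order
\[
t^{-k/2}e^{t(|z|^2/2-z\cdot v)},\qquad k=n-\#\{a:z_a-z_{a+1}=c\}.
\]
The exponential rate is the one found in \cite{Lin}.
\end{example}

The last estimate covers distinct initial measures. The function
\[
\phi(z)=\frac t2|z|^2-z\cdot w-\sum_{(a,b)\in E}\log(z_a-z_b-c)
\]
is strictly convex on the open polyhedron where it is defined, and has a unique
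minimizer $\hat z$. Put
$\widetilde I_E(t,w)=c^{|E|}e^{\phi(\hat z)}\det(2\pi\nabla^2\phi(\hat z))^{-1/2}$.

\begin{theorem}\label{T:Saddle}
Let $\widetilde K$ be defined by \eqref{E:K} with $\widetilde I_E$ in place of
$I_E$. For all $n\ge2$, $t>0$, $c>0$, $x,y\in\W$ and $\pi\in S_n$,
\[
e^{-n/2}\widetilde K(t,x_\pi,y)\le K(t,x_\pi,y)\le(4\pi)^{n/2}\widetilde K(t,x_\pi,y).
\]
\end{theorem}

\begin{remark}
The constant $C_n$ of Theorem \ref{T:Closed} comes from a compactness argument
and is not explicit. For general $x$ and $y$, we obtain constants exponential
in $n$ only with the longer sum of Theorem \ref{T:Saddle}. We do not treat
moments of non-integer order.
\end{remark}

\subsection{The nonlinear equation}

The estimates pass to nonlinear $\rho$ by a moment comparison of the kind
proved in \cite{JKM}. We include the short argument for measure-valued data.

\begin{corollary}\label{C:nonlinear}
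Let $u$ solve \eqref{E:SHE} with $\mu\in\calM_H(\R)$, and suppose that
$|\rho(v)|\le L|v|$ for all $v$.
\begin{enumerate}[(1)]
\item $\E\prod_a|u(t,x_a)|$ is at most the right side of \eqref{E:corrs} with
$c=L^2$ and with $|\mu|$ in place of $\mu$. In particular,
\begin{equation}\label{E:nonlinear}
\|u(t,x)\|_n\le4\big(1+nL^2\sqrt t\big)^{1-1/n}e^{L^4t(n^2-1)/24}\,(|\mu|*G_t)(x).
\end{equation}
For $\rho(v)=Lv$ and $\mu=\delta_0$, this bound is sharp within the factor
$4e^2$ for all $n$, $t$ and $x$.
\item If also $|\rho(v)|\ge l|v|$ for all $v$, and $\mu\ge0$, then
$\E\prod_au(t,x_a)$ is at least the right side of \eqref{E:corrs} with $c=l^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Solutions driven by the same noise are ordered as their initial measures
\cite[Theorem 1.1]{CK}, and $0$ is a solution. Let $u^+\ge0$ and $u^-\le0$ be
the solutions started from $\mu_+$ and $-\mu_-$. Then $|u|\le U:=u^+-u^-$. The
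field $U$ satisfies the mild equation with data $|\mu|$ and integrand
$\rho(u^+)-\rho(u^-)$, whose absolute value is at most $LU$. By \eqref{E:Ito}
below, $m(t,x)=\E\prod_aU(t,x_a)$ satisfies
$m\le G*|\mu|^{\otimes n}+L^2\calT m$. In case (2) we have $U=u$ and
$m\ge G*\mu^{\otimes n}+l^2\calT m$. Lemma \ref{L:Volterra} gives both
comparisons.

For decreasing $w$ we have $w\cdot\partial r\ge0$, and hence
$Q(t,w)\le G_t(w)Q(t,0)/G_t(0)$. Now \eqref{E:delta} gives \eqref{E:nonlinear}.
Sharpness follows from \eqref{E:delta} and
$\prod_{k=1}^{n-1}(1+ks)\ge(1+ns)^{n-1}n!/n^n\ge e^{1-n}(1+ns)^{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{T:Formula}}\label{S:Formula}

For a function $m$ on $(0,\infty)\times\R^n$, set
\[
\calT m(t,\xi)=\sum_{a<b}\int_0^t\ud s\int_{\R^n}G_{t-s}(\xi-v)\,m(s,v)\,\delta(v_a-v_b)\,\ud v .
\]
Expanding $e^{c\ell_t}$ and using the Markov property gives
\begin{equation}\label{E:series}
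K(t,\xi,y)=\sum_{k\ge0}c^k\big(\calT^kG(\cdot-y)\big)(t,\xi).
\end{equation}
In particular, $K$ is symmetric in $(\xi,y)$ and has the semigroup property.

\begin{lemma}\label{L:Volterra}
Let $\theta$ be a nonnegative measure on $\R^n$ with $G_t*\theta<\infty$ for
all $t>0$, and let $|\theta'|\le\theta$. Suppose that $|m|\le C_T\,G*\theta$ on
each $(0,T]\times\R^n$ and that $m=G*\theta'+c\calT m$. Then
$m(t,\xi)=\int K(t,\xi,y)\theta'(\ud y)$. The same holds with $\le$, or with
$\ge$, in both equations. Moreover $K(t,\xi,y)\le C_{T,c}\,G_t(\xi-y)$ for $t\le T$.
\end{lemma}

\begin{proof}
At time $s$, the difference of two independent Brownian bridges on $[0,t]$ has
density at most $\sqrt{t/(4\pi s(t-s))}$. By induction and the Beta integral,
\[
\calT^k(G*\theta)(t,\xi)\le\frac{\sqrt\pi}{\Gamma(\frac{k+1}2)}
\Big(\frac{n(n-1)\sqrt t}{4}\Big)^k\,G_t*\theta(\xi).
\]
Since $\calT$ is positive, all claims follow by iteration.
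\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Formula}]
\ \par
\step1 We prove \eqref{E:corr}. If $|\rho(v)|\le L|v|$, then
$\|u(t,x)\|_q\le C_{q,T,L}(|\mu|*G_t)(x)$ for $q\ge2$ and $t\le T$. This follows
from the moment bound in \cite[Theorem 2.4]{CD}, in the form given in
\cite[Theorem 2.7]{CHN}, together with the last claim of Lemma
\ref{L:Volterra} for $n=2$.

Let $f_a$ be the integrand in the mild equation for $u_a$. The process
\[
M_a(s)=(\mu_a*G_t)(\xi_a)+\int_0^s\!\!\int_\R G_{t-s'}(\xi_a-v)f_a(s',v)\,W(\ud s',\ud v),
\qquad 0\le s\le t,
\]
is a martingale bounded in every $L^q$. It equals $u_a(t,\xi_a)$ for $s=t$, and
$(G_{t-s}*u_a(s,\cdot))(\xi_a)$ for $0<s<t$. It\^o's formula for $\prod_aM_a$
shows that $m(t,\xi)=\E\prod_au_a(t,\xi_a)$ satisfies
\begin{multline}\label{E:Ito}
m(t,\xi)=\prod_a(\mu_a*G_t)(\xi_a)+\sum_{a<b}\int_0^t\ud s\int_{\R^n}\ud v\,
G_{t-s}(\xi-v)\,\delta(v_a-v_b)\\
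\times\E\Big[f_a(s,v_a)f_b(s,v_b)\prod_{k\ne a,b}u_k(s,v_k)\Big].
\end{multline}
For $f_a=\lambda u_a$ the last term is $c\calT m$, and Lemma \ref{L:Volterra}
gives \eqref{E:corr}.

\step2 Fix $y\in\W$, and let $F^\pi(t,x)$ be the right side of \eqref{E:K}. It
is smooth on $(0,\infty)\times\R^n$ and solves the heat equation. We find the
conditions it satisfies on the walls of $\W$. By Fourier inversion and Fubini's
theorem,
\begin{equation}\label{E:contour}
I_E(t,w)=\int\prod_{(a,b)\in E}\frac c{z_a-z_b-c}\;e^{tz\cdot z/2-z\cdot w}\,
\frac{\ud z}{(2\pi\mathrm i)^n},
\end{equation}
where the $z_a$ run over vertical lines with $\operatorname{Re}(z_a-z_{a+1})>c$.
In the group algebra of $S_n$, let
\[
R_i(u)=\frac{c+us_i}{u-c}=s_i+\frac c{u-c}(1+s_i),\qquad
A_\sigma(z)=R_{i_m}(u_m)\cdots R_{i_1}(u_1),
\]
where $u_k=z_a-z_b$ if the $k$-th letter has label $(a,b)$. Multiplying out
verifies the Yang--Baxter equation
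\[
R_i(u)R_{i+1}(u+v)R_i(v)=R_{i+1}(v)R_i(u+v)R_{i+1}(u).
\]
Any two reduced words are related by commutations and braid moves, so
$A_\sigma$ does not depend on the word. Expanding the product and using
\eqref{E:contour}, we obtain
\[
\mathbf F:=\sum_\pi F^\pi\,\pi
=\sum_\sigma\int A_\sigma(z)\,e^{tz\cdot z/2-z\cdot(x_\sigma-y)}\frac{\ud z}{(2\pi\mathrm i)^n}.
\]

Fix $i$, and group the permutations into pairs $\{\sigma,s_i\sigma\}$ with
$a:=\sigma^{-1}(i)<b:=\sigma^{-1}(i+1)$. Then $A_{s_i\sigma}=R_i(u)A_\sigma$
with $u=z_a-z_b$. On $\{x_i=x_{i+1}\}$ the two exponentials agree, and
$\partial_{i+1}-\partial_i$ multiplies them by $u$ and $-u$ respectively. Since
\[
(1-s_i)\big(1+R_i(u)\big)=0,\qquad(1+s_i)\big(c+u+(c-u)R_i(u)\big)=0,
\]
we have $(1-s_i)\mathbf F=0$ and $(\partial_{i+1}-\partial_i+c)(1+s_i)\mathbf F=0$
on this wall. That is, on $\{x_i=x_{i+1}\}$,
\begin{equation}\label{E:wall}
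F^\pi=F^{s_i\pi},\qquad
\tfrac12(\partial_{i+1}-\partial_i)(F^\pi+F^{s_i\pi})=-cF^\pi .
\end{equation}

\step3 Set $F(t,x_\pi)=F^\pi(t,x)$ for $x\in\W$. By \eqref{E:wall}, $F$ is well
defined and continuous on $(0,\infty)\times\R^n$, and
$\frac12(\partial_a-\partial_b)F$ jumps by $-cF$ as $\xi_a-\xi_b$ increases
through $0$. Green's formula in each chamber gives, in the sense of
distributions,
\begin{equation}\label{E:PDE}
\big(\partial_t-\tfrac12\Delta\big)F=c\sum_{a<b}\delta(\xi_a-\xi_b)F .
\end{equation}

For $w=x_\sigma-y$ and $(a,b)\in\Inv\sigma$ we have
\begin{equation}\label{E:sign}
w_a-w_b=(x_{\sigma(a)}-x_{\sigma(b)})+(y_b-y_a)\ge0 .
\end{equation}
Thus $|w+\partial r|^2\ge|w|^2+|r|_1^2/|\omega|^2$ by \eqref{E:omega}, and so
\begin{equation}\label{E:short}
I_E(t,w)\le C_T(c\sqrt t)^{|E|}G_t(w)\qquad\text{for }E\subset\Inv\sigma,\ c\sqrt t\le T.
\end{equation}
The only term of \eqref{E:K} with $E=\emptyset$ is $G_t(x_\pi-y)$. Hence, with
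$\theta=\sum_\sigma\delta_{y_\sigma}$,
\[
|F(t,\xi)-G_t(\xi-y)|\le C_{T,c}\sqrt t\;G_t*\theta(\xi),\qquad t\le T.
\]
This bound allows us to apply Duhamel's formula to \eqref{E:PDE} on
$[\varepsilon,t]$ and to let $\varepsilon\downarrow0$. We get
$F=G(\cdot-y)+c\calT F$, and Lemma \ref{L:Volterra} gives $F=K(\cdot,\cdot,y)$.
\end{proof}

\section{Proof of Theorem \ref{T:Closed}}\label{S:Closed}

\subsection{Estimates for one permutation}

Passing from $(t,c,w)$ to $(1,c\sqrt t,w/\sqrt t)$ multiplies both $I_E$ and
$H_E$ by $t^{n/2}$. So we take $t=1$. Let $z$ be as in \eqref{E:H}, and put
\[
g_{ab}=z_a-z_b-c\ge0,\qquad\psi=\tfrac12|z|^2-z\cdot w,\qquad
\Lambda=\prod_{p\in E}\Big(1+\frac c{1+g_p}\Big).
\]
The optimality conditions for the projection provide $r^*\in\R_+^E$ with
$z=w+\partial r^*$ and $g_pr_p^*=0$ for all $p$. Completing the square,
\begin{equation}\label{E:square}
c|r|_1-\tfrac12|w+\partial r|^2=\psi-\sum_pg_pr_p-\tfrac12|\partial(r-r^*)|^2 .
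\end{equation}
So $\psi$ is the maximum of the left side over $\R_+^E$, attained at $r^*$.
Furthermore $H_E(1,w)=(2\pi)^{-n/2}e^\psi\Lambda$, and for $\kappa\in\{1,2\}$,
\begin{equation}\label{E:tilt}
\sum_{F\subset E}\kappa^{|F|}I_F(1,w)=(2\pi)^{-n/2}e^\psi
\int e^{-|\partial(r-r^*)|^2/2}\prod_{p\in E}M_p(\ud r_p),
\end{equation}
where $M_p(\ud s)=\delta_0(\ud s)+\kappa ce^{-g_ps}\ud s$ on $\R_+$.

In the rest of this section $\kappa=2$, $E=\Inv\sigma$ and $w=x_\sigma-y$. We
write $K_\sigma$ for \eqref{E:tilt}, $H_\sigma$ for $H_E(1,w)$, and
$\psi_\sigma$ for $\psi$. Thus $\Ks=\sum_\sigma K_\sigma$. By \eqref{E:sign},
the point $w+c\omega$ lies in the polyhedron. Therefore
\begin{equation}\label{E:rstar}
|z-w|\le c|\omega|,\qquad|r^*|_1\le c|\omega|^2 .
\end{equation}
We call a set of pairs a forest if it has no cycle as an undirected graph.

\begin{lemma}\label{L:one}
\begin{enumerate}[(a)]
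\item If $c\le1$, then $C^{-1}H_\sigma\le K_\sigma\le CH_\sigma$.
\item If $c\ge1$, then $C^{-1}H_\sigma\le K_\sigma\le Cc^{n^2}e^{\psi_\sigma}$.
\item If $c\ge1$, $\delta>0$ and $\{p\in E:g_p\le\delta c\}$ is a forest, then
$K_\sigma\le C_{n,\delta}H_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{E:short} and \eqref{E:rstar}, both $K_\sigma$ and $H_\sigma$ lie
between $G_1(w)$ and $CG_1(w)$.

(b) On the box $\prod_p[r_p^*,r_p^*+1]$ the Gaussian factor in \eqref{E:tilt}
is at least $C^{-1}$. If $r_p^*=0$, then $M_p[0,1]\ge1+c/(1+g_p)$. If
$r_p^*>0$, then $g_p=0$ and $M_p[r_p^*,r_p^*+1]=2c\ge1+c$. This proves the
lower bound. By \eqref{E:omega} and \eqref{E:rstar},
$|\partial(r-r^*)|\ge|r|_1/|\omega|-c|\omega|$. So the Gaussian factor has
integral at most $Cc^{|F|}$ over $\R_+^F$, which proves the upper bound.

(c) If $g_p>\delta c$, then $M_p$ has total mass at most $1+2/\delta$. Fix
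these coordinates and expand the product of the remaining $M_p$. Each term is
an integral over $\R_+^F$ for some forest $F$. The vectors $\alpha_p$, $p\in F$,
are linearly independent. So integrating the Gaussian factor over the
coordinates with $g_p<1$ gives at most $C$, whatever the other coordinates are.
Each coordinate with $g_p\ge1$ then contributes at most $1/g_p$. The term is
therefore at most $C\prod_{p\in F}c/(1+g_p)$. Sum over $F$.
\end{proof}

Without the forest hypothesis, $\partial$ has a kernel on the coordinates that
matter, and this can produce extra powers of $c$. We shall show that the
permutations for which the hypothesis fails are exponentially negligible.

\subsection{The variational problem}

For $t>0$ and $x,y\in\W$, define
\[
\Psi_\sigma(t,x,y)=\max_{r\in\R_+^{\Inv\sigma}}
\Big\{|r|_1-\frac{|x_\sigma-y+\partial r|^2}{2t}\Big\},\qquad\Psi=\max_\sigma\Psi_\sigma .
\]
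By \eqref{E:square} and scaling, these functions are continuous, and
$\psi_\sigma=c^2\Psi_\sigma(1,x/c,y/c)$.

\begin{lemma}\label{L:super}
For $s,t>0$ and $x,v,y\in\W$, we have
$\Psi(s+t,x,y)\ge\Psi(t,x,v)+\Psi(s,v,y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:one}(b) and scaling,
$\log\Ks(t,cx,cy)=c^2\Psi(t,x,y)+O(\log c)$ as $c\to\infty$, uniformly in $x$
and $y$. The semigroup property gives
\[
\Ks(s+t,cx,cy)=\int_\W\Ks(t,cx,v')\,\Ks(s,v',cy)\,\ud v' .
\]
Restrict the integral to $cv+(\W\cap[0,1]^n)$, take logarithms, divide by
$c^2$, and let $c\to\infty$.
\end{proof}

It is convenient to drop the ordering. Suppose that particle $a$ starts at
$y_a$ and ends at $\xi_a$, where $y,\xi\in\R^n$ are arbitrary. An ordered pair
$(a,b)$, $a\ne b$, is \emph{admissible} if $y_a\le y_b$ and $\xi_a\ge\xi_b$. A
\emph{scheme} of duration $t$ is a triple $(y,\xi,r)$, where $r\ge0$ is
supported on admissible pairs and its support has no directed cycle. Its
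\emph{momenta} and its \emph{value} are
\[
z=(\xi-y+\partial r)/t\qquad\text{and}\qquad|r|_1-t|z|^2/2 .
\]
Extend the support of $r$ to a total order. Break ties among starting points by
this order, and ties among end points by the reverse order. After relabeling,
$r$ is supported on the inversions of a permutation. So the value is at most
$\Psi(t,\xi^\uparrow,y^\uparrow)$, and we call the scheme \emph{optimal} if
equality holds. An optimal scheme has two properties:
\begin{enumerate}[(O1)]
\item if $r_{ab}>0$, then $z_a-z_b=1$;
\item if $a\ne b$, and $y_a=y_b$ or $\xi_a=\xi_b$, then $|z_a-z_b|\ge1$.
\end{enumerate}
Indeed, the derivative of the value in $r_{ab}$ is $1-(z_a-z_b)$, which gives
(O1). In (O2), one of $(a,b)$ and $(b,a)$ is admissible. If $|z_a-z_b|<1$, then
by (O1) no directed path joins $a$ and $b$. So we may increase $r$ on that
pair, which increases the value.

The next proof converts an optimal scheme into paths that stick together in
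clusters. For a common end point, such paths appear in \cite{Tsai,Lin}.

\begin{lemma}\label{L:forest}
In an optimal scheme of duration $1$, the admissible pairs $(a,b)$ with
$z_a-z_b=1$ form a forest.
\end{lemma}

\begin{proof}
Write $\Psi$ for the value of the scheme $(y,\xi,r)$, and put $V(m)=(m^3-m)/24$.

\step1 For a continuous piecewise linear $\eta:[0,1]\to\R^n$, a \emph{cluster}
at time $s$ is a maximal set of particles with the same position. Let
\[
\calA(\eta)=\int_0^1\Big(\sum_{\text{clusters }S}V(|S|)-\tfrac12|\dot\eta|^2\Big)\ud s .
\]
We claim that $\calA(\eta)\le\Psi$ whenever $\eta(0)$ and $\eta(1)$ are
rearrangements of $y$ and $\xi$. Consider an interval of length $h$, inside
which $\eta$ is linear and the clusters do not change. List each cluster as
$a_1,\dots,a_m$ and put $r_{a_ja_{j+1}}=hj(m-j)/2$. This is a scheme with
momenta $\dot\eta_{a_j}+\frac{m+1}2-j$. Since
\begin{equation}\label{E:sums}
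\sum_{j=1}^m\frac{j(m-j)}2=\sum_{j=1}^m\Big(\frac{m+1}2-j\Big)^2=2V(m),
\end{equation}
its value is the contribution of the interval to $\calA(\eta)$. The claim
follows from Lemma \ref{L:super}.

\step2 We construct piecewise linear $\gamma(s)$ and $r(s)$, with $\gamma(0)=y$
and $r(0)=r$. For each $s<1$, the triple $(\gamma(s),\xi,r(s))$ will be an
optimal scheme of duration $1-s$ with the original momenta $z$.

Suppose that this holds at time $s$. Call $(a,b)$ \emph{active} if
$r_{ab}(s)>0$ and $\gamma_a(s)=\gamma_b(s)$. By (O1) and (O2), each particle
has at most one outgoing and one incoming active pair. So the particles split
into \emph{strings} $a_1\to\dots\to a_m$, $m\ge1$, whose momenta have the form
$z_{a_j}=\bar z+\frac{m+1}2-j$. Move each string with its velocity $\bar z$,
and decrease $r_{a_ja_{j+1}}$ at rate $j(m-j)/2$. Then
$\dot\gamma=z+\partial\dot r$. Continue until an active coordinate of $r$
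reaches zero, or a new pair becomes active, or time $1$ is reached.

During this motion the support of $r$ stays admissible and the momenta remain
$z$. After time $h$, the value has dropped by the value of the scheme
$(\gamma(s),\gamma(s+h),r(s)-r(s+h))$ of duration $h$. By Lemma \ref{L:super},
the remaining scheme is still optimal. An active pair stays active until its
coordinate vanishes, so finitely many steps bring us to time $1$.

At that time $\gamma(1)-\xi=\partial r(1)$. If $r_{ab}(1)>0$, then
$\gamma_a(1)\le\gamma_b(1)$ and $\xi_a\ge\xi_b$. Hence
$|\partial r(1)|^2=\partial r(1)\cdot(\gamma(1)-\xi)\le0$. So $\gamma(1)=\xi$,
and $r(1)=0$ because its support has no directed cycle. By \eqref{E:sums},
\[
\Psi=\int_0^1\Big(\sum_{\text{strings }S}V(|S|)-\tfrac12|\dot\gamma|^2\Big)\ud s .
\]
Each cluster is a union of strings, and $V(m+m')>V(m)+V(m')$ for $m,m'\ge1$.
Comparing with Step 1, we obtain $\calA(\gamma)=\Psi$ and
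\begin{enumerate}[(i)]
\item except at finitely many times, each cluster is a single string.
\end{enumerate}
Let $\Gamma_a\subset[0,1]\times\R$ be the graph of $\gamma_a$. Applying (O2) at
each time $s<1$, and to the end points for $s=1$, gives
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item if $a\ne b$ and $|z_a-z_b|<1$, then $\Gamma_a\cap\Gamma_b=\emptyset$.
\end{enumerate}

\step3 We show that $\Gamma=\bigcup_a\Gamma_a$ contains no simple closed curve.
Let $X=\gamma^\uparrow$, so that $\calA(X)=\Psi$. Suppose that $X_i$ and
$X_{i+1}$ agree at times $s_1<s_2$ but not in between. On $[s_1,s_2]$ we can
replace $X_{i+1}$ by $X_i$, or $X_i$ by $X_{i+1}$. The two changes in the
kinetic term cancel. Since $V(m+1)+V(m-1)-2V(m)=m/4$, the two changes in
$\calA$ have a positive sum. This contradicts Step 1.

So the set where $X_i=X_{i+1}$ is an interval or is empty. The graph of
$X_{i+1}$ meets the union of the graphs of $X_1,\dots,X_i$ exactly over this
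set. The claim follows by induction on $i$.

\step4 Suppose that the pairs in the statement contain a cycle. Admissibility
implies that neighbors on the cycle have intersecting graphs. Let $a$ have the
largest momentum on the cycle. Its neighbors $b\ne b'$ both have momentum
$z_a-1$, so $\Gamma_b\cap\Gamma_{b'}=\emptyset$ by (ii). Exchanging their names
if necessary, $a$ meets $b$ before some time $s_2$ at which it meets $b'$. Let
$s_1<s_2$ be the last time before $s_2$ at which $a$ meets $b$.

Choose $s$ slightly larger than $s_1$, so that the cluster $S$ of $a$ is the
same string throughout $(s_1,s]$. A member of $S$ with momentum $z_a-1$ would
meet $b$ at time $s_1$. By (ii) it would be $b$ itself, contrary to the choice
of $s_1$. Since $S$ is a string, all its members other than $a$ have momentum
at least $z_a+1$. Hence no other particle of the cycle passes through the point
$q=(s,\gamma_a(s))$.

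The graphs of these other particles form a connected subset of
$\Gamma\setminus\{q\}$ containing $(s_1,\gamma_a(s_1))$ and
$(s_2,\gamma_a(s_2))$. But by Step 3 the only arc in $\Gamma$ between these
points runs along $\Gamma_a$, and it contains $q$. This is a contradiction.
\end{proof}

We need a uniform version of this lemma. In it, $z$ denotes the momenta of a
maximizer for $\Psi_\sigma(1,x,y)$.

\begin{lemma}\label{L:gap}
There is $\delta=\delta(n)>0$ with the following property. If $x,y\in\W$ and
$\Psi_\sigma(1,x,y)\ge\Psi(1,x,y)-\delta$, then
$\{(a,b)\in\Inv\sigma:z_a-z_b\le1+\delta\}$ is a forest.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $x^k,y^k$ for $\delta=1/k$, with maximizers
$r^k$ and momenta $z^k$. Pass to a subsequence along which $\sigma$ and the
offending cycle are fixed, $r^k$ converges (see \eqref{E:rstar}), and each
difference $z_a^k-z_b^k$ converges in $[-\infty,\infty]$. Consider the graph of
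inversions whose difference has a finite limit. Let $S$ be its connected
component containing the cycle.

The support of $r^k$ consists of inversions with $z_a^k-z_b^k=1$. So for large
$k$ no pair in it joins $S$ to its complement. The scheme therefore splits into
two schemes, whose values add. Its restriction to $S$ is within $1/k$ of
optimal, since a better scheme on $S$ could be substituted in the whole.

By \eqref{E:sign} and \eqref{E:rstar}, the starting points of $S$ stay at
bounded distances from each other, and so do its end points. Translate all the
starting points of $S$ by one constant and all its end points by another. This
changes the values of all schemes on $S$ by the same amount, because they have
the same total momentum. We may thus assume that these points converge. By
continuity of $\Psi$, the limit is an optimal scheme for $|S|$ particles. In
it, the cycle consists of admissible pairs with $z_a-z_b=1$. This contradicts
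Lemma \ref{L:forest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Closed}]
Lemma \ref{L:one} gives the lower bound, and also the upper bound for $c\le1$.
Let $c\ge1$ and $\psi^*=\max_\tau\psi_\tau$. If
$\psi_\sigma\ge\psi^*-\delta c^2$, apply Lemma \ref{L:gap} at $(x/c,y/c)$. It
shows that $\{p:g_p\le\delta c\}$ is a forest, so $K_\sigma\le CH_\sigma$ by
Lemma \ref{L:one}(c). For the other $\sigma$, Lemma \ref{L:one}(b) gives
\[
K_\sigma\le Cc^{n^2}e^{-\delta c^2}e^{\psi^*}\le C\max_\tau H_\tau .
\]
Summing over $\sigma$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:Moments}}\label{S:Moments}

Again $t=1$. For decreasing vectors, write $w\prec w'$ if $w'-w$ is a
nonnegative combination of the $\alpha_{k,k+1}$. This is the majorization
order. The following monotonicity will reduce the lower bound to the case $w=z$.

\begin{lemma}\label{L:Schur}
If $w\prec w'$, then $e^{c\omega\cdot w}Q(1,w)\ge e^{c\omega\cdot w'}Q(1,w')$.
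\end{lemma}

\begin{proof}
By continuity, we may assume that $w$ and $w'$ are strictly decreasing. Start
$B$ at $w$ and let $X=B^\downarrow$. Triple collisions do not occur, and the
decomposition of ranked semimartingales \cite{BG} gives
\begin{equation}\label{E:Skorokhod}
X(s)=w+\beta(s)+\sum_{k=1}^{n-1}\ell^k(s)\,\alpha_{k,k+1}.
\end{equation}
Here $\beta$ is a standard Brownian motion in $\R^n$. Each $\ell^k$ is
continuous and nondecreasing, starts at $0$, and is constant on intervals where
$X_k>X_{k+1}$. This is Skorokhod's problem in a convex domain, which has a
unique solution $X^w$ for every continuous path $\beta$ \cite{Tanaka}.

As in \cite{XChen,Tsai}, we use Tanaka's formula for
$\omega\cdot X=\frac12\sum_{a<b}|B^a-B^b|$. Comparing finite variation parts
gives $\ell_1=\sum_k\ell^k(1)=\omega\cdot(X(1)-w-\beta(1))$. Hence
\begin{equation}\label{E:ball}
e^{c\omega\cdot w}\int_{|v|\le\varepsilon}K(1,v,w)\,e^{-c\omega\cdot v^\downarrow}\ud v
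=\E\big[e^{-c\omega\cdot\beta(1)};\,|X^w(1)|\le\varepsilon\big].
\end{equation}

Drive $X=X^w$ and $X'=X^{w'}$ by the same $\beta$, and put
$D_k=\sum_{j\le k}(X_j-X_j')$. Then $D_0=D_n=0$ and $D_k(0)\le0$. Let
$m=\max_{0<k<n}D_k/(k(n-k))$. At a time when $m>0$, every maximizing $k$
satisfies
\[
X_k-X_{k+1}\ge2D_k-D_{k-1}-D_{k+1}\ge2m>0 .
\]
Near that time $\ell^k$ is constant, so $D_k$ is nonincreasing by
\eqref{E:Skorokhod}. Thus $m$ is locally nonincreasing where it is positive,
and it never becomes positive. It follows that
\[
|X|^2-|X'|^2=\sum_kD_k\,\alpha_{k,k+1}\cdot(X+X')\le0 .
\]
So \eqref{E:ball} is at least as large for $w$ as for $w'$. Divide by the
volume of the ball, let $\varepsilon\downarrow0$, and use
$K(1,0,w)=K(1,w,0)=Q(1,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Moments}]
The bound on $\|u(t,x)\|_n$ follows from \eqref{E:corr}, \eqref{E:Q} and
\eqref{E:QH}. To prove \eqref{E:QH}, use \eqref{E:tilt} with $E=\calP$ and
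$\kappa=1$. We must show that
\[
J:=\int e^{-|\partial(r-r^*)|^2/2}\prod_pM_p(\ud r_p)
\]
lies between $e^{1-n}\Lambda$ and $4^{n-1}\Lambda$. Since $z_k-z_{k+1}\ge c$,
\begin{equation}\label{E:spacing}
g_{a,b+1}\ge g_{ab}+c,\qquad g_{a-1,b}\ge g_{ab}+c .
\end{equation}

\step1 We prove the upper bound. Let $N_a$ be the convolution of the measures
$M_{ab}$, $b>a$. Its Laplace transform is
\[
\widehat N_a(s)=\prod_{b>a}\frac{s+g_{ab}+c}{s+g_{ab}}=1+\sum_{b>a}\frac{\eta_b}{s+g_{ab}},
\qquad\eta_b=c\prod_{b'>a,\,b'\ne b}\Big(1+\frac c{g_{ab'}-g_{ab}}\Big).
\]
By \eqref{E:spacing}, $\eta_b\ge0$. Thus
$N_a(\ud s)=\delta_0(\ud s)+\sum_b\eta_be^{-g_{ab}s}\ud s$, and for every
$v\in\R$,
\begin{equation}\label{E:row}
\int e^{-(s-v)^2/2}N_a(\ud s)\le1+\sum_{b>a}\eta_b\min\Big(\sqrt{2\pi},\frac1{g_{ab}}\Big)
\le(1+\sqrt{2\pi})\,\widehat N_a(1).
\end{equation}
Now $(\partial r)_a=\sum_{b>a}r_{ab}-\sum_{b<a}r_{ba}$ involves only the first
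$a$ rows of $r$. Bound the $n$-th factor of the Gaussian in $J$ by $1$.
Integrate out the rows $a=n-1,\dots,1$ in that order, using \eqref{E:row}. This
gives $J\le4^{n-1}\prod_a\widehat N_a(1)=4^{n-1}\Lambda$.

\step2 We prove the lower bound when $w=z$, so that $r^*=0$. Under the
probability measure $\Lambda^{-1}e^{-|r|_1}\prod_pM_p(\ud r_p)$, the $r_p$ are
independent, with means and variances
\[
m_p=\frac1{1+g_p}-\frac1{1+g_p+c},\qquad
v_p=\frac1{(1+g_p)^2}-\frac1{(1+g_p+c)^2}.
\]
By \eqref{E:spacing} and telescoping, the sums $m_{a\bullet}=\sum_{b>a}m_{ab}$,
$m_{\bullet a}=\sum_{b<a}m_{ba}$ and $\sum_{b>a}v_{ab}$ all lie in $[0,1]$.
Hence
\[
\E|\partial r|^2=\sum_a(m_{a\bullet}-m_{\bullet a})^2+2\sum_pv_p
\le2\sum_pm_p+2(n-1).
\]
By Jensen's inequality,
$J=\Lambda\,\E e^{|r|_1-|\partial r|^2/2}\ge e^{1-n}\Lambda$.

\step3 Let $w$ be any decreasing vector. By \eqref{E:spacing}, $g_p$ can vanish
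only for $p=(k,k+1)$, so $r^*$ is supported on such pairs. Therefore
$w\prec z$ and
\[
c\,\omega\cdot(z-w)=c|r^*|_1=z\cdot(z-w).
\]
Lemma \ref{L:Schur} and Step 2 give
\[
Q(1,w)\ge e^{z\cdot(z-w)}Q(1,z)\ge e^{1-n}e^{z\cdot(z-w)}H_\calP(1,z)=e^{1-n}H_\calP(1,w).
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:Saddle}}\label{S:Saddle}

We use the following result of Livshyts, Paouris and Pivovarov
\cite[Theorem 1.1]{LPP}. If a random vector has independent coordinates with
densities at most $1$, then its orthogonal projection on any proper subspace of
dimension $n$ has density at most $2^{n/2}$.

\begin{proof}[Proof of Theorem \ref{T:Saddle}]
All terms in \eqref{E:K} are nonnegative, so it suffices to compare $I_E$ with
$\widetilde I_E$. They are equal for $E=\emptyset$. Otherwise put
$g_{ab}=\hat z_a-\hat z_b-c>0$, and let $f$ be the density of
\[
Y=\sqrt t\,Z+\sum_{p\in E}g_p^{-1}\zeta_p\,\alpha_p .
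\]
Here $Z$ is standard Gaussian in $\R^n$, the $\zeta_p$ are standard
exponential, and all are independent. Completing the square in \eqref{E:I}
gives
\[
I_E(t,w)=c^{|E|}e^{\phi(\hat z)}f(t\hat z-w).
\]
The equation $\nabla\phi(\hat z)=0$ says that $t\hat z-w=\E Y$. The covariance
matrix of $Y$ is
$\Sigma=t\,\mathrm{Id}+\sum_pg_p^{-2}\alpha_p\alpha_p^{\mathsf T}=\nabla^2\phi(\hat z)$.

The vector $\Sigma^{-1/2}Y$ is the image of $(Z,\zeta)$ under a matrix with
orthonormal rows. So $f\le2^{n/2}(\det\Sigma)^{-1/2}$ by the result quoted
above. On the other hand, $f$ is log-concave, and the Gaussian law has the
largest entropy among laws with covariance $\Sigma$. By Jensen's inequality,
\[
\log f(\E Y)\ge\E\log f(Y)\ge-\tfrac12\log\det(2\pi e\Sigma).
\]
Thus $e^{-n/2}\le I_E/\widetilde I_E\le(4\pi)^{n/2}$.
\end{proof}

\end{document}
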